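\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\Kh}{\operatorname{Kh}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gl}{\mathfrak{gl}_2}
\newcommand{\sll}{\mathfrak{sl}_2}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Corner counting and skein positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Queffelec's theorem that the Jones--Wenzl basis of the
skein algebra of an oriented surface other than the torus is positive, and of
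its categorical form. Functoriality of Khovanov homology is replaced by an
induction on crossings that keeps count of the corners of a diagram.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The skein algebra $\Sk(\Sigma)$ of an oriented surface, introduced by
Przytycki~\cite{Prz} and Turaev~\cite{Tur}, is spanned by link diagrams modulo
the Kauffman bracket relations. Multicurves form a basis. Two other bases are
obtained by replacing parallel copies of a curve by a Chebyshev polynomial in
this curve. Polynomials of the first kind give the bracelets, and polynomials of
the second kind give the bands, also known as the Jones--Wenzl basis.

Following Fock and Goncharov~\cite{FoG}, Thurston~\cite{Thu} conjectured that
bracelets have positive structure constants, proved it in the classical limit,
and raised the same question for bands. Quantum positivity of bracelets was
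obtained by Frohman and Gelca for the torus~\cite{FG}, by Bousseau for the
one-holed torus and the four-holed sphere~\cite{Bou}, and by Mandel and Qin for
surfaces with boundary~\cite{MQ}. For bands, Queffelec and Wedrich~\cite{QW}
proposed a categorical approach, which led to the following result.

\begin{theorem}[{Queffelec \cite[Theorem 4.7]{Q}}]\label{thm:main}
Let $\Sigma$ be a connected oriented surface of finite type, other than the
closed torus. The Jones--Wenzl basis of its skein algebra is positive. Moreover,
in the category of $\gl$ foams over $\Sigma$, the product of two Jones--Wenzl
basis objects is a linear complex.
\end{theorem}

The proof in~\cite{Q} rests on an adjunction for the stacking product. This
requires Khovanov homology to be functorial for framed foams between tangled
webs, which in turn requires a classification of movie moves and a long
verification of each of them. Recently, Arthamonov, Sarafannikov and
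Solovyev~\cite{ASS} showed by an elementary argument that positivity, for bands
or for bracelets, only has to be checked on products of two simple closed
curves. For these products they appeal to Theorem~\ref{thm:main}.

The purpose of this paper is to prove Theorem~\ref{thm:main} with no
functoriality at all. At a crossing of a diagram, two of the four corners are
joined by the $A$-smoothing and the other two by the $B$-smoothing. We show that
\[
\begin{array}{c}
\text{every disc face of $D$ has at least}\\
\text{two $A$-corners and two $B$-corners}
\end{array}
\quad\Longrightarrow\quad
\begin{array}{c}
\text{$D$ is a positive}\\ \text{combination of bands.}
\end{array}
\]
The hypothesis holds for the product of two multicurves in minimal position. Its
advantage is that it splits in two halves. The condition on $A$-corners bounds
the Asaeda--Przytycki--Sikora homology~\cite{APS} of $D$ from above, and the
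condition on $B$-corners bounds it from below. Each half, once slightly relaxed,
survives both smoothings of a well-chosen crossing. One is then left with closed
braids in annuli, which are handled by a filtration. The homology thus sits in a
single degree, and the coefficients of $D$ on bands are multiplicities of
$\sll$-representations.

The only fact about link homology that we quote in the proof of positivity
(Theorem~\ref{thm:positivity}) is that the differential of~\cite{APS} squares to
zero. Not even invariance under Reidemeister moves is used. Combined
with~\cite[Theorem A]{ASS}, this also removes foams from the proof of Thurston's
conjecture for bracelets. Foams only appear in Section~\ref{sec:linear}, where
the same induction gives the categorical statement (Theorem~\ref{thm:linear}).
We neither use nor reprove the functoriality theorem of~\cite{Q}.

Several ideas are borrowed. Deducing positivity from concentration on a diagonal
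is the strategy of~\cite{Q}. Our induction is modeled on the way cusps of
Legendrian fronts are moved in the work of Rutherford~\cite{Rut} and
Ng~\cite{Ng}. Labels of circles are read as orientations as in~\cite{GW}, and
the resulting filtration is akin to the cellular order of Brundan and
Stroppel~\cite{BS}. The $\sll$-action is the one found by Grigsby, Licata and
Wehrli in the annulus~\cite{GLW}. Finally, Lemma~\ref{lem:reduction} is the
reduction of~\cite{ASS}, whose proof we include.

\section{Diagrams and corners}

\subsection{Conventions}

We replace punctures by boundary components, so that $\Sigma$ is compact,
connected, oriented, and not a torus. An embedded circle is \emph{trivial} if it
bounds a disc, and \emph{essential} otherwise. The disc and the sphere contain
no essential circle and Theorem~\ref{thm:main} is empty for them, so we exclude
them as well. A \emph{curve} is an essential circle, a \emph{multicurve} is a
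disjoint union of curves, and $i(\cdot,\cdot)$ is the geometric intersection
number.

Given a crossing of a link diagram $D$ on $\Sigma$, we write $D_A$ and $D_B$ for
its two smoothings. The relations in $\Sk(\Sigma)$ are
\[
D=A\,D_A+A^{-1}D_B,\qquad D\sqcup\bigcirc=-(A^2+A^{-2})\,D,
\]
and isotopy classes of multicurves form a basis over
$\Z[A^{\pm1}]$~\cite{Prz}. Define polynomials $S_k$ by
$\sum_k S_k(X)u^k=(1-uX+u^2)^{-1}$. If the multicurve $\mu$ consists of $k_j$
copies of pairwise non-isotopic curves $b_j$, its \emph{band} is
$S(\mu)=\prod_j S_{k_j}(b_j)$. An element of $\Sk(\Sigma)$ is \emph{positive} if
it is a combination of bands with coefficients in $\N[A^{\pm1}]$.

The \emph{edges} of $D$ are the components of $D$ minus its crossings, and its
\emph{faces} are the components of $\Sigma\setminus D$. At each crossing, the
two corners that are joined by the $A$-smoothing are called \emph{$A$-corners},
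and the other two are \emph{$B$-corners}. Every notion defined for $A$ has a
mirror version for $B$.

\begin{definition}
A diagram is \emph{$A$-ample} if each face that is a disc has at least two
$A$-corners. It is \emph{ample} if it is both $A$-ample and $B$-ample.
\end{definition}

\begin{lemma}\label{lem:product}
If $\alpha$ and $\beta$ are multicurves in minimal position, the diagram
obtained by placing $\alpha$ over $\beta$ is ample.
\end{lemma}

\begin{proof}
Every edge passes over at both of its ends, or under at both of its ends. Hence
$A$-corners and $B$-corners alternate around a disc face, and there are $m$ of
each. We have $m\neq0$ because no component is trivial. If $m=1$, the two
corners lie at distinct crossings, as otherwise the two sides would be homotopic
curves crossing once. The face is then a bigon, which contradicts minimality.
\end{proof}

\subsection{An induction on crossings}

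An \emph{$A$-curl} is a disc face whose only corner is an $A$-corner. At the
corresponding crossing, $D_A$ is $D$ with the curl removed, and $D_B$ is $D_A$
together with a small trivial circle.

An \emph{$A$-braid} is a union of closed braids in disjoint essential annuli,
such that the $A$-smoothing of every crossing is the one that follows the
direction of the braid. Multicurves are $A$-braids.

The following statement is the heart of the paper.

\begin{proposition}\label{prop:induction}
Let $\cP$ be a class of diagrams on $\Sigma$ such that:
\begin{enumerate}
\item[(a)] if $D_A\in\cP$ and $D_B\in\cP$ for some crossing of $D$, then
$D\in\cP$;
\item[(b)] if $D_A\in\cP$ for the crossing of an $A$-curl of $D$, then
$D\in\cP$;
\item[(c)] all $A$-braids belong to $\cP$.
\end{enumerate}
Then all $A$-ample diagrams belong to $\cP$.
\end{proposition}

\begin{proof}
For a face $F$ with $a(F)$ $A$-corners, set
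\[
\kappa(F)=a(F)-2\chi(F),
\]
and let $\kappa_D=\sum_F\kappa(F)\,F$ be the corresponding formal sum of faces.
Such sums are compared coefficientwise. Since only discs have $\chi>0$, the
diagram is $A$-ample exactly when $\kappa_D\geq0$. Call $D$ \emph{admissible} if
$\kappa_D\geq 0$, or if
\[
\kappa_D\geq P-N\quad
\text{for the faces $P$ and $N$ on the two sides of some edge.}
\]
We prove that admissible diagrams belong to $\cP$, by induction on the number of
crossings.

Consider a crossing whose $A$-corners lie in faces $P$ and $Q$, and which has a
$B$-corner in a face $N$. These faces need not be distinct. A smoothing joins
two opposite corners by a strip, which lowers the total Euler characteristic of
the faces concerned by one. It also deletes the two $A$-corners. Therefore
\begin{equation}\label{eq:kappa}
\kappa_{D_A}=\pi(\kappa_D),\qquad \kappa_{D_B}=\pi(\kappa_D+2N-P-Q),
\end{equation}
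where $\pi$ sends a face of $D$ to the face of the smoothed diagram that it
becomes part of. In particular, if $D$ is admissible, then so is $D_A$.

Say that the crossing is \emph{good} if $P$ and $N$ can be chosen as above with
$\kappa_D\geq P-N$. In that case $\kappa_{D_B}\geq\pi(N)-\pi(Q)$. As $N$ and $Q$
lie on the two sides of an edge, $D_B$ is admissible too. By (a) and the
induction hypothesis, an admissible diagram with a good crossing is in $\cP$.

Now let $D$ be admissible. There are three cases.

\smallskip
\noindent\textbf{Some face has $\kappa<0$.}
Then $\kappa_D\geq P-N$ for the two sides of an edge $e$, and $\kappa(N)=-1$. So
$N$ is a disc with exactly one $A$-corner, and $e$ runs between corners of $N$.
If one of these is a $B$-corner, then $P$ has an $A$-corner at the same
crossing, and this crossing is good. Otherwise both ends of $e$ lie at the
unique $A$-corner of $N$. Then $N$ is an $A$-curl, and we conclude by (b).

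\smallskip
\noindent\textbf{We have $\kappa_D\geq0$, and some $A$-corner lies in a face $P$
with $\kappa(P)\geq1$.}
Then $\kappa_D\geq P$, so the crossing at this corner is good.

\smallskip
\noindent\textbf{We have $\kappa_D\geq0$, and all faces with an $A$-corner have
$\kappa=0$.}
These faces are then discs with exactly two $A$-corners. Let $D_0$ be the result
of $A$-smoothing all crossings. By~\eqref{eq:kappa} it has no disc face, hence
no trivial circle. In $D_0$ our discs are joined into cyclic chains. Each chain
is an annulus bounded by circles of $D_0$, and each crossing of $D$ connects the
two sides of such an annulus. Glue these annuli along the circles that they
share. They cannot close up, since $\Sigma$ is not a torus, so they form
disjoint essential annuli. Thus $D$ is an $A$-braid, and we conclude by (c).
\end{proof}

\section{A vanishing result for Khovanov homology}

\subsection{The Asaeda--Przytycki--Sikora complex}

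A \emph{state} $s$ of a diagram $D$ is a choice of smoothing at every crossing,
together with a label $\varepsilon(C)=\pm1$ on each resulting circle $C$. Set
\[
\tau(s)=\sum_{C\text{ trivial}}\varepsilon(C),\qquad
\Psi(s)=\sum_{C\text{ essential}}\varepsilon(C)\,[C],\qquad
J(s)=n_A-n_B+2\tau(s).
\]
Here $n_A$ and $n_B$ count the smoothings of each type, and $\Psi(s)$ lies in
the free abelian group on isotopy classes of unoriented curves.

We write $s\to_v s'$ if the smoothings of $s'$ are obtained from those of $s$ by
changing $A$ into $B$ at the crossing $v$, the circles not involved keep their
labels, and
\[
\tau(s')=\tau(s)+1,\qquad \Psi(s')=\Psi(s).
\]
Order the crossings, and let $n(s,v)$ be the number of $B$-smoothings of $s$
that come after $v$. On the $\Q$-vector space $C(D)$ with basis the states,
define
\[
d(s)=\sum_{s\to_v s'}(-1)^{n(s,v)}s'.
\]
Then $d^2=0$ by \cite[Theorem 5.1]{APS}. The differential preserves $J$ and
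$\Psi$. We use $\tau$ as the cohomological degree, and write $H^i(D)$ for the
homology in degree $\tau=i$.

Reordering the crossings only changes the signs of some basis vectors, and we
identify complexes that differ in this way. Switching all crossings and negating
all labels reverses the arrows and negates $\tau$. The complex of the mirror
diagram is therefore dual to $C(D)$.

\subsection{Closed braids}

\begin{lemma}\label{lem:braid}
If $D$ is an $A$-braid, then $H^i(D)=0$ for $i>0$.
\end{lemma}

\begin{proof}
Give each annulus coordinates $(x,y)\in[0,1]\times\R/\Z$, with the braid running
in the vertical direction $y$. We read labels as orientations: $+1$ means
counterclockwise on a trivial circle, and upward on an essential one. A state
$s$ then induces an orientation $o(s)$ of the edges of $D$, and $o(s)$
determines $\Psi(s)$.

An essential circle in a flat annulus has turning number $0$, so $\tau(s)$ is
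the total turning number of $s$. It can be computed at the local extrema of $y$,
each of which counts for $\pm\frac12$. An $A$-smoothing has no extremum and
contributes $0$. A $B$-smoothing has two, and contributes $\pm1$ if the
$A$-smoothing of that crossing is also compatible with $o(s)$, and $0$
otherwise. The value $+1$ occurs exactly when the two left edges at the crossing
point down and the two right edges point up. We then call the crossing
\emph{active} for $o(s)$.

Define the \emph{area} of $s$ as the integral of $x\,dy$ over the edges of $D$,
oriented by $o(s)$. We claim that if $s\to_v s'$, then either $o(s')=o(s)$, or
$s'$ has larger area than $s$.

Since annuli are planar, the change at $v$ splits a circle $C$ into two circles
$C_1$ and $C_2$, or conversely merges $C_1$ and $C_2$ into $C$. Each orientation
of $C$ induces orientations of $C_1$ and $C_2$. So if $o(s)\neq o(s')$, they
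differ by the reversal of exactly one of $C$, $C_1$ and $C_2$. This circle is
trivial, because $\Psi(s)=\Psi(s')$. One thus passes from $s$ to $s'$ by two
operations, in some order: reversing a trivial circle, which changes $\tau$ by
$\pm2$, and changing the smoothing at $v$ while keeping the edge orientations,
which changes $\tau$ by $\pm1$. The total change is $+1$, so the reversal goes
from clockwise to counterclockwise. It increases the area, and the claim
follows.

The area therefore filters $C(D)$. The associated graded complex is a direct sum
of complexes $C_o$, spanned by the states with $o(s)=o$. If $o$ has an active
crossing $v$, the arrows $\to_v$ in $C_o$ form a bijection from the states that
are $A$-smoothed at $v$ to those that are $B$-smoothed at $v$. Then $C_o$ is the
cone of an isomorphism, and is acyclic. If $o$ has no active crossing, all
states of $C_o$ have $\tau\leq0$.
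\end{proof}

\subsection{Ample diagrams}

\begin{theorem}\label{thm:vanishing}
If $D$ is ample, then $H^i(D)=0$ for $i\neq0$.
\end{theorem}

\begin{proof}
Let $\cP$ be the class of diagrams with $H^i=0$ for all $i>0$. We check the
conditions of Proposition~\ref{prop:induction}.

The states that are $B$-smoothed at a given crossing span a subcomplex $C(D_B)$
of $C(D)$, with quotient $C(D_A)$, and there is no shift in $\tau$. This gives
(a).

At the crossing $v$ of an $A$-curl, consider the states that are $B$-smoothed at
$v$ and carry the label $-1$ on the small circle. They span a subcomplex, which
is a copy of $C(D_A)$ with degrees lowered by one. In the quotient, the arrows
$\to_v$ just add a small circle labeled $+1$. They form a bijection, so the
quotient is acyclic. Hence $H^i(D)\cong H^{i+1}(D_A)$, which gives (b).

Condition (c) is Lemma~\ref{lem:braid}. So $\cP$ contains all $A$-ample
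diagrams. In particular it contains $D$ and its mirror image, whose complexes
are dual.
\end{proof}

\section{Positivity of skein algebras}

\subsection{Bands as characters}

\begin{proposition}\label{prop:ample}
Every ample diagram is positive in $\Sk(\Sigma)$. In particular, the product of
two multicurves is positive.
\end{proposition}

\begin{proof}
Let $\mathfrak g$ be a direct sum of copies of $\sll$, one for each isotopy
class $c$ of curves occurring in the states of the ample diagram $D$. We make
$\mathfrak g$ act on $C(D)$.

Orient each class $c$. In a given state, the circles of class $c$ are lined up
in an annulus, and we number them from left to right. This is unambiguous
because $\Sigma$ is not a torus. View the two labels of a circle as the weight
basis $v_+,v_-$ of the standard representation of $\sll$. The generators $e,f,h$
of the copy of $\sll$ attached to $c$ act on the $k$-th circle of class $c$ by
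$(-1)^ke$, $(-1)^kf$ and $h$, and by zero on all other circles. We extend the
action to tensor products as usual. It preserves $\tau$ and $J$.

Let us check that it commutes with $d$. An arrow changes $\tau$, so it involves
a trivial circle. Since trivial circles separate, the arrow merges two circles
or splits one, and the three circles bound a pair of pants. Either all three are
trivial, or two of them are essential and cobound an annulus containing no other
essential circle of the two states. Once the labels of the trivial circles are
fixed, a non-zero component of $d$ therefore acts on the essential circles, up
to sign, by one of the following maps:
\begin{itemize}
\item the identity;
\item the insertion of $v_+\otimes v_-+v_-\otimes v_+$ on two consecutive
circles of the same class;
\item the transpose of such an insertion.
\end{itemize}
These maps are equivariant, because consecutive circles carry opposite signs
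$(-1)^k$, and the signs of the other circles do not change.

Let $\ch$ be the $\Z[A^{\pm1}]$-linear map that sends a multicurve with
components $c_1,\dots,c_r$ to $\prod_j(z_{c_j}+z_{c_j}^{-1})$, with one variable
for each isotopy class. Expanding all crossings gives
\[
\ch(D)=\sum_s(-1)^{\tau(s)}A^{J(s)}z^{\Psi(s)}.
\]
By Theorem~\ref{thm:vanishing}, this is the character of the $\mathfrak
g$-module $H^0(D)$, graded by $J$. On the other hand, $\ch$ sends distinct bands
to the characters of non-isomorphic irreducible modules, since $S_k(z+z^{-1})$
is the character of the irreducible $\sll$-module of dimension $k+1$. The
coefficient of $A^jS(\mu)$ in $D$ is thus the multiplicity of an irreducible
module in the part $J=j$ of $H^0(D)$, and it is non-negative. The last assertion
follows from Lemma~\ref{lem:product}.
\end{proof}

\subsection{Positivity}

It remains to pass from curves to bands. The next lemma and the idea of its
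proof are due to Arthamonov, Sarafannikov and Solovyev.

\begin{lemma}[{\cite[Theorem A]{ASS}}]\label{lem:reduction}
If all products of two curves are positive, then so are all products of two
bands.
\end{lemma}

\begin{proof}
For a curve $c$, let $F^c_n$ be the span of the multicurves $\mu$ with
$i(c,\mu)\leq n$. It is also spanned by their bands, and it contains every
diagram that crosses $c$ at most $n$ times. A band is a product of elements of
the form $S_k(c)$, so it is enough to prove the following for all $n$:
\begin{itemize}
\item[$(*_n)$] for all $c$ and $k$, multiplication by $S_k(c)$ on either side
sends positive elements of $F_n^c$ to positive elements.
\end{itemize}
Switching all crossings and inverting $A$ is an anti-automorphism that fixes the
bands, so we only treat left multiplication. The statement $(*_0)$ follows from
$S_kS_l=\sum_{j=0}^{\min(k,l)}S_{k+l-2j}$. Let $n\geq1$, assume $(*_{n-1})$, and
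let $\mu$ satisfy $i(c,\mu)=n$.

We first show that $c\,S(\mu)$ is positive. Write
$S(\mu)=S_{k_1}(b_1)\cdots S_{k_r}(b_r)$, with $b_1$ maximizing $i(c,b_j)$.
Since $n=\sum_j k_j\,i(c,b_j)$, we have $i(c,b_j)<n$, except possibly when $j=1$
and $k_1=1$. So $c\,S_{k_1}(b_1)$ is positive, by hypothesis if $k_1=1$, and by
$(*_{n-1})$ otherwise. For $j\geq2$, the product
$c\,S_{k_1}(b_1)\cdots S_{k_{j-1}}(b_{j-1})$ lies in $F^{b_j}_{n-1}$, because
$b_j$ is disjoint from $b_1,\dots,b_{j-1}$. By $(*_{n-1})$, each further factor
preserves positivity.

Next we identify the leading terms. Put $c$ and $\mu$ in minimal position. The
all-$A$ and all-$B$ smoothings $\mu^+$ and $\mu^-$ of $c\mu$ are obtained by
cutting $\mu$ along $c$ and reconnecting the strands with a shift of one step,
in either direction. The arcs outside a collar of $c$ are unchanged. By the
bigon criterion, $\mu^\pm$ are therefore multicurves with $i(c,\mu^\pm)=n$, and
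the two operations are inverse to each other. Any other smoothing has fewer than
$n$ arcs running across the collar. Hence $c\mu\equiv A^n\mu^++A^{-n}\mu^-$
modulo $F^c_{n-1}$. Write $\mu=\mu_1\mu_0$, where $\mu_0$ consists of the
components disjoint from $c$. Then $S(\mu)\equiv\mu_1S(\mu_0)$ and
$S(\mu^\pm)\equiv\mu_1^\pm S(\mu_0)$, so that
\[
c\,S(\mu)\equiv A^nS(\mu^+)+A^{-n}S(\mu^-)\quad\text{modulo }F^c_{n-1}.
\]

Let $V$ be the span of the bands $S(\mu)$ with $i(c,\mu)=n$. Let $U$ be the
automorphism $S(\mu)\mapsto A^nS(\mu^+)$ of $V$, let $G=U+U^{-1}$, and let $L$
be left multiplication by $c$. We have shown that $E=L-G$ sends the bands of $V$
to positive elements of $F^c_{n-1}$. On $V$, we have the identity of power
series
\[
(1-uL+u^2)^{-1}-(1-uG+u^2)^{-1}=(1-uL+u^2)^{-1}\,uE\,(1-uG+u^2)^{-1},
\]
that is,
\[
S_k(L)=S_k(G)+\sum_{l+m=k-1}S_l(L)\,E\,S_m(G).
\]
The operator $S_m(G)=U^m+U^{m-2}+\dots+U^{-m}$ preserves positivity in $V$, and
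$S_l(L)$ preserves positivity in $F^c_{n-1}$ by $(*_{n-1})$. This proves
$(*_n)$.
\end{proof}

We can now prove the first half of Theorem~\ref{thm:main}. We state it both for
$\Sk(\Sigma)$ and for the $\gl$ skein algebra of \cite[Section 2]{QW}, which is
the version used in~\cite{Q}.

\begin{theorem}\label{thm:positivity}
The bands of $\Sk(\Sigma)$ have structure constants in $\N[A^{\pm1}]$. The
Jones--Wenzl basis of the $\gl$ skein algebra has structure constants in
$\N[(-q)^{\pm1}]$.
\end{theorem}

\begin{proof}
The first statement follows from Proposition~\ref{prop:ample} and
Lemma~\ref{lem:reduction}.

The $\gl$ skein algebra is spanned by webs and graded by $H_1(\Sigma)$. Erasing
the $2$-labeled edges of crossingless webs and setting $q=-A^2$ defines a linear
map $\phi$ to $\Sk(\Sigma)$. Under $\phi$, the $\gl$ expansion of a crossing of
sign $\pm$ between edges labeled $k$ and $l$ becomes $A^{\mp kl}$ times the
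Kauffman expansion of the underlying diagram. So for homogeneous elements,
$\phi(xy)$ and $\phi(x)\phi(y)$ differ by a power of $A$ that depends only on
the two homology classes. In each homology class, $\phi$ sends distinct
Jones--Wenzl basis elements to distinct bands, up to powers of $A$. The second
statement thus follows from the first.
\end{proof}

\section{Linear complexes}\label{sec:linear}

\subsection{Foams}

We work over $\Q$, in the Karoubi envelope of the category of $\gl$ webs and
foams over $\Sigma$ of~\cite{Bla,QW}. Homological and quantum shifts are written
$t$ and $q$, and the shifts $t^lq^{-l}$ are called \emph{balanced}. We say that
a web, a foam or a tangled web diagram \emph{lies over} what remains of it when
its $2$-labeled part is erased.

Let $T$ be a tangled web diagram lying over a link diagram $D$. Its complex
$\Kh(T)$ is a cube indexed by the smoothings of $D$. Each vertex is a web lying
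over the corresponding smoothing, with a balanced shift. Each edge is a foam
lying over the saddle from an $A$-smoothing to a $B$-smoothing. A crossing that
involves a $2$-labeled edge contributes a single web, with a balanced shift.

We use the following published facts, none of which depends on~\cite{Q}.

\begin{enumerate}
\item[(F1)] \cite[Section 3]{QW} Every web is a direct sum of shifts of
Jones--Wenzl basis objects. Morphisms between basis objects have non-negative
degree, and those of degree zero are the multiples of the identities.
Superposing a $2$-labeled multicurve is an autoequivalence, which permutes the
basis objects up to isomorphism and balanced shifts.

\item[(F2)] \cite[Propositions 2.9 and 3.4]{BHPW} In a disc, two webs that have
the same boundary and lie over the same $1$-manifold are joined by a foam lying
over the identity cobordism. In a ball, two foams that have the same boundary
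and lie over isotopic surfaces are equal up to sign.

\item[(F3)] \cite{Bla,QW} For oriented link diagrams, $\Kh$ is invariant up to
homotopy under the second and third Reidemeister moves. Up to balanced shifts,
adding an $A$-curl multiplies it by $q^{-1}$, and adding a $B$-curl multiplies
it by $q$.
\end{enumerate}

For a basis object $X$, we say that $t^lq^mX$ has \emph{diagonal degree} $l+m$.
A complex is \emph{linear} if it is homotopy equivalent to one whose terms all
have diagonal degree zero.

By (F1), killing the morphisms of positive degree leaves a semisimple category.
Write $\cH(K)$ for the homology of a bounded complex $K$ in this quotient.
Gaussian elimination of all the isomorphisms that appear in the differential
turns $K$ into a complex whose terms are those of $\cH(K)$. Hence $K$ is linear
if and only if $\cH(K)$ is concentrated in diagonal degree zero. This property
passes to direct summands. The last fact we need compares the two homologies in
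the annulus.

\begin{enumerate}
\item[(F4)] \cite{QR} Let $D$ be a closed braid in the annulus. Replacing each
basis object in $\cH(\Kh(D))$ by the corresponding irreducible representation of
$\gl$ gives the annular Khovanov homology $H^*(D)$, with diagonal degree $i$
corresponding to $H^i(D)$.
\end{enumerate}

\subsection{Linearity}

We first check that $2$-labeled edges play no role.

\begin{lemma}\label{lem:erase}
The set of diagonal degrees that occur in $\cH(\Kh(T))$ depends only on the
unoriented link diagram $D$ over which $T$ lies.
\end{lemma}

\begin{proof}
Let $T$ and $T'$ lie over $D$. Suppose first that they differ only in a disc
containing at most one crossing of $D$. By (F2), their corresponding smoothings
in this disc are joined by foams lying over identity cobordisms. Again by (F2),
these foams are inverse to their reflections up to sign. If there is a crossing,
they commute with the saddles up to a sign, which we absorb in one of the two
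foams. So $\Kh(T)$ and $\Kh(T')$ are isomorphic up to a balanced shift.

In general, the classes of $T$ and $T'$ in $H_1(\Sigma)$ agree modulo $2$. By
(F1), we may superpose a $2$-labeled multicurve on $T$ and assume that they are
equal. Choose a triangulation of $\Sigma$ transverse to both diagrams, with at
most one crossing of $D$ in each triangle. The flux of $T$ through the sides of
the triangles is a cocycle, and its difference with the flux of $T'$ is an even
coboundary. Since $H^1(\Sigma,\partial\Sigma)$ is torsion-free, this difference
is twice a coboundary. We can thus make the fluxes equal by adding to $T$ small
$2$-labeled circles around the interior vertices.

We then modify $T$ in a thin disc along each side, so that it agrees with $T'$
on that side. To do so, in each half of the disc, insert a trivalent vertex on
each $1$-labeled strand whose orientation has to change, and connect the
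$2$-labeled ends in pairs, allowing crossings. This is possible because the
fluxes agree. The two diagrams now differ only inside the triangles. All these
changes are of the kind treated first.
\end{proof}

The product of two Jones--Wenzl basis objects is by definition a direct summand
of $\Kh(W*W')$, where $W*W'$ is the superposition of the webs that carry them.
In~\cite{Q}, functoriality serves to define the idempotent that cuts out this
summand. The next statement applies to all summands, so it does not depend on
how the idempotent is constructed. It completes the proof of
Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:linear}
If $T$ lies over an ample diagram, then every direct summand of $\Kh(T)$ is
linear. In particular, the product of two Jones--Wenzl basis objects is linear.
\end{theorem}

\begin{proof}
Let $\cP$ be the class of link diagrams for which the set of
Lemma~\ref{lem:erase} contains no positive integer. We check the conditions of
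Proposition~\ref{prop:induction}, and in each case we are free to choose the
tangled web that lies over the diagram.

At a crossing of $D$, the complex $\Kh(T)$ is an extension of the complexes of
two tangled webs lying over $D_A$ and $D_B$, with balanced shifts. The long
exact sequence for $\cH$ gives (a). Condition (b) follows from (F3), by taking
for $T$ any orientation of $D$. For (c), orient each annular piece of an
$A$-braid as a closed braid. By (F4) and Lemma~\ref{lem:braid}, the complex of
each piece is homotopy equivalent, within its annulus, to one whose terms have
diagonal degree at most zero. As the annuli are disjoint and essential, the same
holds for their union in $\Sigma$.

So no positive degree occurs for an $A$-ample diagram. By the mirror argument,
no negative degree occurs for a $B$-ample diagram. This proves the first
assertion.

Finally, $W*W'$ lies over the product of two multicurves. By
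Lemma~\ref{lem:erase} and (F3), we may assume that they are in minimal position,
and Lemma~\ref{lem:product} applies.
\end{proof}

\end{document}
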